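\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ar}{\mathcal{A}_p^{\$}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spc}{sp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A Local-Global Principle for Equations and Complexes\\ of Band-Dominated Operators}
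\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lindner and Seidel proved that a rich band-dominated operator on an $l^p$-space is $\Pc$-Fredholm as soon as each of its limit operators is invertible, with no bound on the inverses. We extend this from invertibility to all equations $\sum_jA_jZB_j=C$ with rich band-dominated coefficients: the infimum of the residual modulo $\Pc$-compact operators is the maximum of the corresponding infima for the limit equations. In particular, their theorem holds for left and right invertibility separately. We also extend it to exactness of complexes. The results cover all $p\in\{0\}\cup[1,\infty]$, all Banach spaces of coefficients, and exactly those index spaces of bounded geometry which have Property A.
\end{abstract}

\section{Introduction}

Limit operators record the patterns that an infinite matrix exhibits far from the origin. For band-dominated operators on $l^p$-spaces, these patterns determine the Fredholm property, the essential spectrum and the essential norm \cite{RRS,CWL,HLS}. The basic result was given its present form by Lindner and Seidel \cite[Theorem 11]{LS}.

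\begin{thm}\label{TLS}
A rich band-dominated operator on $l^p(\Zb^N,X)$ is $\Pc$-Fredholm exactly when each of its limit operators is invertible.
\end{thm}

\noindent
Earlier versions also required a common bound on the inverses. Theorem \ref{TLS} concerns one particular system of equations, $ZA=I=AZ$, so one may ask:

\begin{quote}
\textbf{Question:} \emph{Which linear problems with rich band-dominated coefficients can be solved at infinity as soon as each limit problem can be solved, without any control of the solutions?}
\end{quote}

Since \cite{LS}, much of the work on Theorem \ref{TLS} has concerned the index space. Building on Roe's treatment of groups \cite{Roe}, \v{S}pakula and Willett \cite{SW} proved it for $1<p<\infty$ on metric spaces of bounded geometry with Property A, and Zhang \cite{Zh} added $p\in\{0,1,\infty\}$. There are also versions for metric measure spaces \cite{HS} and groupoids \cite{Ex,AZ}. Closer to our question are the formula $\|A+\Kc\|=\max_\omega\|A_\omega\|$ of Hagger, Lindner and Seidel \cite[Theorem 3.2]{HLS} on $\Zb^N$, and Seidel's one-sided criteria \cite[Section 5]{Se}. The latter concern $l^p(\Zb,X)$ with $\dim X<\infty$, where semi-Fredholm band-dominated operators are automatically Fredholm. Two-sided ideals of band-dominated operators are studied by Chung and Du \cite{CD}.

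\medskip

We show that, for approximate solvability, the answer includes every equation $\sum_jA_jZB_j=C$. Write $\Kc$ for the $\Pc$-compact operators and $A_\omega$ for the limit operator of $A$ in the direction $\omega$. Theorem \ref{TEq} gives
\[
\inf_Z\ \dist\Big(C-\sum_jA_jZB_j,\ \Kc\Big)
\ =\ \max_\omega\ \inf_Z\ \Big\|C_\omega-\sum_j(A_j)_\omega Z(B_j)_\omega\Big\|,
\]
and it allows countably many unknowns. Without unknowns this is the formula of \cite{HLS}. For the equation $ZA=I$ it says that $A$ is left invertible modulo $\Kc$ if and only if every $A_\omega$ is left invertible. The same holds on the right, and Theorem \ref{TLS} and its versions in \cite{SW,Zh} follow by combining the two. Our second result, Theorem \ref{TCx}, says that a complex of rich band-dominated operators is exact at infinity if and only if each limit complex is exact. This determines the essential Taylor spectrum of a commuting tuple.

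On Hilbert space, left invertibility and exactness reduce to Theorem \ref{TLS} through $A^*A$ and $T^*T+SS^*$. In general there is no such reduction. The lower norms on which \cite{LS} rests do not suffice either: for $1\le p<\infty$, $p\ne2$, we construct a scalar band-dominated operator on $l^p(\Zb^2)$ whose limit operators are uniformly bounded below and which has no left inverse modulo $\Kc$.

Section 2 fixes the setting, and Section 3 contains the proofs. They use two known ideas, patching by slowly varying partitions of unity \cite{RRS,SW,Zh} and the nested sets from the proof of \cite[Theorem 8]{LS}. The new step is to localize the \emph{error} in an equation, and to let the permitted number and size of the unknowns grow with the scale of the nested sets. Section 4 gives the example just mentioned and shows that the hypotheses are needed. In particular, Property A is necessary for every $p$.

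\section{Limit operators over metric spaces}

Let $\Gamma$ be an infinite metric space with an integer-valued metric $d$ and closed balls $U_r(u)$. We assume bounded geometry, that is, $N_r:=\sup_u|U_r(u)|<\infty$ for all $r$. The reader may keep $\Gamma=\Zb^N$ in mind. Let $\Xb=l^p(\Gamma,X)$, where $X\neq\{0\}$ is a complex Banach space, $p\in\{0\}\cup[1,\infty]$, and $l^0$ means $c_0$. For $F\subset\Gamma$ let $P_F$ be the operator of multiplication by $\chi_F$. The set $\Kc$ of $\Pc$-compact operators is the closure of $\{P_FAP_F:A\in\Lc(\Xb),\ F\text{ finite}\}$. An operator is $\Pc$-Fredholm if it has a two-sided inverse modulo $\Kc$.

\subparagraph{Band-dominated operators}
A band operator of width at most $w$ acts by a matrix $(a_{uv})$ with uniformly bounded entries in $\Lc(X)$ that vanish for $d(u,v)>w$. It satisfies
\begin{equation}\label{ESchur}
\|A\|=\sup_{F\text{ finite}}\|P_FAP_F\|\le N_w\sup_{u,v}\|a_{uv}\|,
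\end{equation}
and this remains true if the entries act between two different Banach spaces. Norm limits of band operators are called band-dominated.

Call a band operator \emph{simple} if it has only finitely many different entries. The simple operators form an algebra. We denote its closure by $\Ar$ and call its elements \emph{rich}. This agrees with the usual notion whenever $\Gamma$ has Property A (Remark \ref{RRich}). The algebra $\Ar$ contains $\Kc$ as a closed ideal. By \eqref{ESchur} it contains every band operator whose entries form a relatively compact set, and hence all band-dominated operators if $\dim X<\infty$.

\subparagraph{Limit operators}
We recall the construction of \cite{SW} in a convenient form. Let $\partial\Gamma$ be the set of free ultrafilters on $\Gamma$ and fix $\omega\in\partial\Gamma$. The limit space $\Gamma_\omega$ consists of the maps $t:\Gamma\to\Gamma$ with $\sup_ud(t(u),u)<\infty$, two maps being identified if they agree for $\omega$-almost all $u$. Its base point $o$ is the identity map. Its metric, and the limit operator $A_\omega$ on $l^p(\Gamma_\omega,X)$ of a simple operator $A$, are given by
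\[
d(s,t):=\lim_{u\to\omega}d(s(u),t(u)),\qquad (A_\omega)_{st}:=\lim_{u\to\omega}a_{s(u)t(u)}.
\]
Both are limits of functions with finitely many values. If we enumerate $U_r(u)=\{t_1(u),\dots,t_{N_r}(u)\}$, allowing repetitions, then the maps $t_j$ exhaust $U_r(o)$. This gives the following fact.
\begin{itemize}
\item[(L)] For each $r$ and $\omega$-almost all $u$, the map $t\mapsto t(u)$ is an isometry of $U_r(o)$ onto $U_r(u)$ which identifies the matrices of $A_\omega$ and $A$ on these balls.
\end{itemize}
Thus $\Gamma_\omega$, which may be finite, has bounded geometry. By (L) and \eqref{ESchur}, $A\mapsto A_\omega$ is a contractive unital homomorphism. It extends by continuity to $\Ar$ and vanishes on $\Kc$.

For $\Gamma=\Zb^N$ one has $\Gamma_\omega=\Zb^N$, and $A_\omega$ is the limit along $\omega$ of the translates $V_{-u}AV_u$. For a countable family of rich operators, a diagonal argument shows that choosing $\omega$ amounts to taking classical limit operators along one common sequence.

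\subparagraph{Property A}
We use the description of Yu's Property A from \cite{HR}. It requires that for all $w\in\Nb$ and $\eps>0$ there are $D\in\Nb$ and functions $\rho_i:\Gamma\to[0,1]$, $i\in\Gamma$, supported in $U_D(i)$, such that
\[
\sum_i\rho_i=1\qquad\text{and}\qquad\sum_i|\rho_i(u)-\rho_i(v)|\le\eps\quad\text{if } d(u,v)\le w.
\]
On $\Zb^N$ one takes normalized characteristic functions of large cubes. Property A passes to every $\Gamma_\omega$: by (L), the functions $\rho_s(t):=\lim_{u\to\omega}\rho_{s(u)}(t(u))$ satisfy the same conditions.

\section{The main results}

In this section $\Gamma$ has Property A. We measure how badly a problem fails to be solvable on a set $F\subset\Gamma$, show that this failure is almost attained on a subset of controlled diameter, and then find one direction $\omega$ in which it occurs at all scales. The last step does not depend on the problem, so we take it first.

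\begin{defn}
A \emph{gauge} is an increasing function $e$ from the subsets of $\Gamma$ to $[0,\infty)$ such that for every $\delta>0$ there is a $D$ with
\[
e(F)\le\delta+\sup_{i\in\Gamma}e(F\cap U_D(i))\qquad\text{for all } F\subset\Gamma.
\]
We put $e[\infty]:=\inf\{e(F):\Gamma\setminus F\text{ finite}\}$ and $e[\omega]:=\sup_r\lim_{u\to\omega}e(U_r(u))$ for $\omega\in\partial\Gamma$.
\end{defn}

\begin{prop}\label{PMinimax}
If $e_1\ge e_2\ge\dots$ are gauges, then
\[
\inf_me_m[\infty]=\max_{\omega\in\partial\Gamma}\ \inf_me_m[\omega].
\]
\end{prop}
\begin{proof}
Let $\alpha$ be the left-hand side. Monotonicity gives $e_m[\omega]\le e_m[\infty]$, so it remains to find one $\omega$ with $e_m[\omega]\ge\alpha$ for all $m$.

Choose $D_k$ such that every nonempty $F$ has a nonempty subset $F'$ with $\diam F'\le D_k$ and $e_k(F')\ge e_k(F)-2^{-k}$. Fix $u_0\in\Gamma$. Given $n$, put $F_{n+1}:=\Gamma\setminus U_n(u_0)$, so that $e_{n+1}(F_{n+1})\ge\alpha$. For $k=n,\dots,1$ choose a nonempty $F_k\subset F_{k+1}$ with $\diam F_k\le D_k$ and
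\[
e_k(F_k)\ge e_k(F_{k+1})-2^{-k}\ge e_{k+1}(F_{k+1})-2^{-k}.
\]
Pick $u_n\in F_1$. Since $u_n$ lies in every $F_k$,
\[
e_k(U_{D_k}(u_n))\ge e_k(F_k)\ge\alpha-2^{1-k}\qquad\text{for all } k\le n.
\]
The points $u_n$ tend to infinity, so some $\omega\in\partial\Gamma$ contains the set $\{u_1,u_2,\dots\}$. For $k\ge m$ we get $e_m[\omega]\ge e_k[\omega]\ge\alpha-2^{1-k}$. Now let $k\to\infty$.
\end{proof}

Our gauges come from the following form of the partition of unity technique of \cite{SW,Zh}. Put $\hat\Xb:=l^p(\Gamma,\Xb)$, and let $\hat A:=\diag(A)$ act on $\hat\Xb$ componentwise.

\begin{lem}\label{LJQ}
Given $\delta>0$ and finitely many band-dominated operators $A$, there are $D\in\Nb$ and functions $\varphi_i,\psi_i:\Gamma\to[0,1]$, supported in $U_D(i)$, such that
\[
J:\Xb\to\hat\Xb,\quad x\mapsto(\varphi_ix)_i,\qquad\qquad
Q:\hat\Xb\to\Xb,\quad(x_i)_i\mapsto\sum_i\psi_ix_i
\]
are contractions, $QJ=I$, and each of the given operators satisfies
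\[
\|JA-\hat AJ\|\le\delta,\qquad\|AQ-Q\hat A\|\le\delta.
\]
Moreover $\sum_i\psi_i(u)\varphi_i(v)\le1$ for all $u,v$, and $\sum_i\psi_i=1$ if $p=\infty$.
\end{lem}
\begin{proof}
By approximation we may assume that the operators have band-width at most $w\in\Nb$. Let $\eps\in(0,1)$ and let $q$ be the conjugate exponent, where $p=0$ is treated like $p=\infty$. We choose $\varphi(u)=(\varphi_i(u))_i$ and $\psi(u)=(\psi_i(u))_i$ in the unit balls of $l^p$ and $l^q$ such that $\sum_i\varphi_i\psi_i=1$ and
\[
\|\varphi(u)-\varphi(v)\|_p\le\eps,\qquad\|\psi(u)-\psi(v)\|_q\le\eps\qquad\text{if } d(u,v)\le w.
\]
For $1<p<\infty$ apply Property A with $\eps^{\max\{p,q\}}$, put $\varphi_i=\rho_i^{1/p}$ and $\psi_i=\rho_i^{1/q}$, and use $|a^{1/p}-b^{1/p}|^p\le|a-b|$. For $p=1$ apply it with $\eps$, put $\varphi_i=\rho_i$ and $\psi_i=\max\{0,1-\frac\eps w\dist(\cdot,U_D(i))\}$, and then enlarge $D$. For $p\in\{0,\infty\}$ exchange these two families.

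Regard an element of $\hat\Xb$ as the function $u\mapsto(x_i(u))_i$. Then $J$ and $Q$ are diagonal matrices whose entries are contractions, by H\"older's inequality, and $QJ=I$. The operators $JA-\hat AJ$ and $AQ-Q\hat A$ have band-width at most $w$ and the entries
\[
\xi\mapsto\big((\varphi_i(u)-\varphi_i(v))a_{uv}\xi\big)_i
\qquad\text{and}\qquad
(\xi_i)_i\mapsto\sum_i(\psi_i(v)-\psi_i(u))a_{uv}\xi_i.
\]
By \eqref{ESchur} their norms are at most $\eps N_w\|A\|$. Take $\eps$ small.
\end{proof}

\begin{rem}\label{RRich}
If a band-dominated $A$ is rich in the sense of \cite{LS,SW}, then its entries within any fixed distance of the diagonal form a relatively compact set. The band operator $Q\hat AJ$ has entries $c_{uv}a_{uv}$ with $c_{uv}\in[0,1]$, so it lies in $\Ar$, and it is $\delta$-close to $A$. Hence $A\in\Ar$. Conversely, simple operators and their norm limits are rich in that sense.
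\end{rem}

\subparagraph{Linear equations}
Fix $C\in\Ar$. For each $k\in\Nb$ fix finitely many $A_{kj},B_{kj}\in\Ar$ and a number $b_k\in[0,\infty]$. Call a sequence $Z=(Z_k)$ of bounded operators \emph{admissible} if only finitely many $Z_k$ are nonzero and $\|Z_k\|\le b_k$ for all $k$. The main case is $b_k=\infty$. The residuals on $\Xb$ and on $l^p(\Gamma_\omega,X)$ are
\[
R(Z):=C-\sum_{k,j}A_{kj}Z_kB_{kj},\qquad
R_\omega(Z):=C_\omega-\sum_{k,j}(A_{kj})_\omega Z_k(B_{kj})_\omega.
\]
On either space let $\Zc_m$ be the set of admissible $Z$ with $Z_k=0$ for $k>m$ and $\|Z_k\|\le m$ for all $k$. Put
\[
e_m(F):=\inf_{Z\in\Zc_m}\|P_FR(Z)P_F\|.
\]

\begin{prop}\label{PLoc}
Let $m\in\Nb$.
\begin{itemize}
\item[(a)] For every $\delta>0$ there is a $D$ with the following property. For each $F\subset\Gamma$ some $Z\in\Zc_m$ consisting of rich band operators satisfies
\[
\|P_FR(Z)P_F\|\le\delta+\sup_ie_m(F\cap U_D(i)).
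\]
In particular, $e_m$ is a gauge.
\item[(b)] $e_m[\omega]=\inf_{Z\in\Zc_m}\|R_\omega(Z)\|$ for every $\omega\in\partial\Gamma$.
\end{itemize}
\end{prop}
\begin{proof}
Only finitely many coefficients are involved, and $R(Z)$ and $R_\omega(Z)$ depend continuously on them, uniformly in $Z\in\Zc_m$. So we may assume that they, including $C$, are simple and have band-width at most $w$.

Let $G$ be finite and let $G^+$ be its $w$-neighbourhood. Compressing the coefficients and the $Z_k$ to $G^+$ does not change $P_GR(Z)P_G$. Therefore $e_m(G)$ depends only on the \emph{pattern} of $G$, by which we mean the pair $G\subset G^+$ together with the compressed coefficient matrices, up to relabelling of the points.

(a) Apply Lemma \ref{LJQ} to the coefficients, with a small $\delta'$ in place of $\delta$. Given $F$, put $F_i:=F\cap U_D(i)$. These sets have only finitely many patterns. Choosing one approximate minimizer per pattern, we obtain $Z^i\in\Zc_m$ with
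\[
\|P_{F_i}R(Z^i)P_{F_i}\|\le e_m(F_i)+\delta/2,
\]
where all $Z_k^i$ are finite matrices with entries in one finite set $\Sigma\subset\Lc(X)$ containing $0$. Define
\[
\Delta_k:=\diag(Z_k^i)_i,\qquad Z_k:=Q\Delta_kJ.
\]
Then $Z\in\Zc_m$. The entries $\sum_i\psi_i(u)\varphi_i(v)(Z_k^i)_{uv}$ of $Z_k$ vanish for $d(u,v)>2D$ and lie in the convex hull of $\Sigma$, which is compact. So $Z_k$ is a rich band operator. We have $C-Q\hat CJ=Q(JC-\hat CJ)$ and, for $A=A_{kj}$ and $B=B_{kj}$,
\[
AZ_kB-Q\hat A\Delta_k\hat BJ=(AQ-Q\hat A)\Delta_kJB+Q\hat A\Delta_k(JB-\hat BJ).
\]
Hence $\|R(Z)-Q\diag(R(Z^i))J\|\le\delta/2$ if $\delta'$ is small enough, depending only on $\delta$, $m$ and the coefficients. By the support condition on $\varphi_i$ and $\psi_i$,
\[
P_FQ\diag(R(Z^i))JP_F=Q\diag\big(P_{F_i}R(Z^i)P_{F_i}\big)J,
\]
and this operator has norm at most $\sup_ie_m(F_i)+\delta/2$.

(b) Let $e_m^\omega$ be defined like $e_m$, with $R_\omega$ in place of $R$. By (L), the balls $U_r(u)$ and $U_r(o)$ have the same pattern for $\omega$-almost all $u$. So $e_m[\omega]=\sup_re_m^\omega(U_r(o))$. The proof of (a) also applies on $\Gamma_\omega$ and shows that this supremum equals $e_m^\omega(\Gamma_\omega)$.
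\end{proof}

We can now answer the question for equations. The formula is analogous to Machado's distance formula for function modules \cite{Ma}.

\begin{thm}\label{TEq}
Let $\Gamma$ have Property A, let $p\in\{0\}\cup[1,\infty]$ and let $X$ be a Banach space. Then
\begin{equation}\label{EMain}
\inf_Z\dist(R(Z),\Kc)=\max_{\omega\in\partial\Gamma}\ \inf_Z\|R_\omega(Z)\|,
\end{equation}
where both infima run over all admissible sequences. The left-hand side does not change if the $Z_k$ are required to be rich band operators.
\end{thm}
\begin{proof}
For $Z\in\Zc_m$ and $K\in\Kc$ we have $e_m(F)\le\|R(Z)-K\|+\|P_FKP_F\|$. The last term is arbitrarily small for suitable cofinite $F$, so $e_m[\infty]\le\dist(R(Z),\Kc)$.

Conversely, let $F$ be cofinite and take $Z$ from Proposition \ref{PLoc}(a). Then $R(Z)\in\Ar$, so $R(Z)-P_FR(Z)P_F\in\Kc$, and $\dist(R(Z),\Kc)\le e_m(F)+\delta$. Thus both versions of the left-hand side equal $\inf_me_m[\infty]$. Since $e_1\ge e_2\ge\dots$, Propositions \ref{PMinimax} and \ref{PLoc}(b) give \eqref{EMain}.
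\end{proof}

\begin{rem}
Suppose that, for some $\eps>0$, each inequality $\|R_\omega(Z)\|<\eps$ has an admissible solution. As the maximum in \eqref{EMain} is attained, one admissible sequence of rich band operators satisfies $\dist(R(Z),\Kc)<\eps$, and its limit operators solve all these inequalities. So the number, the norms and the band-widths of the unknowns can automatically be bounded independently of $\omega$. Finite systems of equations are included by passing from $X$ to $X^n$.
\end{rem}

In the next two corollaries approximate solutions can be corrected to exact ones. For an element $a$ of a unital Banach algebra let $\lambda(a):=\inf\{\|z\|:za=1\}$, with $\inf\emptyset=\infty$.

\begin{cor}\label{COne}
Let $A\in\Ar$. There is an $L\in\Lc(\Xb)$ with $LA-I\in\Kc$ if and only if every limit operator of $A$ is left invertible. In that case $L$ can be chosen in $\Ar$. Moreover,
\[
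\lambda(A+\Kc)=\max_{\omega\in\partial\Gamma}\lambda(A_\omega),
\]
computed in $\Ar/\Kc$ and in $\Lc(l^p(\Gamma_\omega,X))$. The same holds for right inverses.
\end{cor}
\begin{proof}
If $b>0$ and $b\|a\|\le1$, then
\[
\inf_{\|z\|\le b}\|1-za\|=1-b/\lambda(a).
\]
For ``$\le$'', take $z=0$ or rescale a left inverse to norm $b$. For ``$\ge$'', note that if $\|1-za\|=\eps<1$, then $(za)^{-1}z$ is a left inverse of norm at most $b/(1-\eps)$. The formula now follows from Theorem \ref{TEq} with $R(Z)=I-Z_1A$ and a small $b_1>0$. It yields $L\in\Ar$ when all $A_\omega$ are left invertible.

Conversely, if some $L\in\Lc(\Xb)$ exists, then \eqref{EMain} with $b_1=\infty$ gives $\inf_Z\|I-ZA_\omega\|=0$, so every $A_\omega$ is left invertible. The proof for right inverses is the same.
\end{proof}

\begin{cor}\label{CCorona}
\begin{itemize}
\item[(a)] A countable family $(A_k)\subset\Ar$ generates $\Ar/\Kc$ as a left ideal if and only if, for every $\omega$, the operators $(A_k)_\omega$ generate $\Lc(l^p(\Gamma_\omega,X))$ as a left ideal. The same holds for right ideals.
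\item[(b)] Let $S,T\in\Ar$ with $TS\in\Kc$. There are $Z_1,Z_2\in\Ar$ with $SZ_1+Z_2T-I\in\Kc$ if and only if each equation $S_\omega Z_1+Z_2T_\omega=I$ has a solution in bounded operators.
\end{itemize}
\end{cor}
\begin{proof}
Necessity follows by passing to limit operators. Sufficiency in (a) follows from Theorem \ref{TEq} with $C=I$ and a Neumann series. In (b), let $s,t$ be the cosets of $S,T$. The theorem gives $c=sz_1+z_2t\in\Ar/\Kc$ with $\|1-c\|<1$. For all $n\ge0$ we have $tc^ns=(tz_2)^nts=0$. Since $c^{-2}$ is a limit of polynomials in $c$, also $tc^{-2}s=0$. Hence $tc^{-1}=tc^{-2}c=tc^{-2}z_2t$, and
\[
1=cc^{-1}=s\,(z_1c^{-1})+(z_2tc^{-2}z_2)\,t.\qedhere
\]
\end{proof}

\subparagraph{Complexes}
Part (b) treats complexes that split. Exact complexes of Banach spaces need not split, and they require a different gauge.

\begin{defn}
Let $Y$ be a Banach space and $S,T\in\Lc(Y)$. The pair $(S,T)$ is \emph{exact} if $\ker T=\im S$ and $\im T$ is closed. Let $\gamma(S,T)\in[0,1]$ be the infimum of all $\gamma\ge0$ such that for every $y\in Y$ there is an $x\in Y$ with
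\[
\|x\|\le\|y\|\qquad\text{and}\qquad\|y-Sx\|\le\gamma\|y\|+\|Ty\|.
\]
\end{defn}

For $S=0$ we get $\gamma(0,T)=\max\{0,1-\nu(T)\}$, where $\nu(T)=\inf_{\|y\|=1}\|Ty\|$ is the lower norm. The following lemma is a variant of the usual quantitative descriptions of exactness (cf.\ \cite{Ha}).

\begin{lem}\label{LExact}
If $TS=0$, then $(S,T)$ is exact if and only if $\gamma(S,T)<1$.
\end{lem}
\begin{proof}
If the pair is exact, the open mapping theorem gives a $c\ge1$ such that each $y$ admits an $x$ with $\|x\|\le c\|y\|$ and $\|y-Sx\|\le c\|Ty\|$. Then $\|y-Sx/c\|\le(1-1/c)\|y\|+\|Ty\|$.

Let $\gamma(S,T)<\gamma<1$. Starting from $y_0=y$, choose $y_{n+1}=y_n-Sx_n$ with $\|x_n\|\le\|y_n\|$ and $\|y_{n+1}\|\le\gamma\|y_n\|+\|Ty\|$, which is possible since $Ty_n=Ty$. It follows that $\dist(y,\ker T)\le\|Ty\|/(1-\gamma)$, so $\im T$ is closed. If $Ty=0$, then $x=\sum x_n$ satisfies $Sx=y$ and $\|x\|\le\|y\|/(1-\gamma)$.
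\end{proof}

Let $\tilde\Xb$ be the Banach space of bounded sequences $(y_n)\subset\Xb$ with $\|P_Fy_n\|\to0$ for all finite $F$, modulo null sequences, with the norm $\limsup\|y_n\|$. Every $A\in\Ar$ induces an operator $\tilde A$ on $\tilde\Xb$, and $\tilde A=0$ for $A\in\Kc$. We call $(S,T)$ \emph{exact at infinity} if $(\tilde S,\tilde T)$ is exact.

\begin{thm}\label{TCx}
Let $\Gamma$, $p$ and $X$ be as in Theorem \ref{TEq}, and let $S,T\in\Ar$ with $TS\in\Kc$. The following are equivalent:
\begin{itemize}
\item[(i)] $(S,T)$ is exact at infinity.
\item[(ii)] $(S_\omega,T_\omega)$ is exact for every $\omega\in\partial\Gamma$.
\item[(iii)] These pairs are uniformly exact, that is, $\sup_\omega\gamma(S_\omega,T_\omega)<1$.
\end{itemize}
If $\dim X<\infty$ and $TS=0$, they are equivalent to
\begin{itemize}
\item[(iv)] $\im T$ is closed and $\dim(\ker T/\im S)<\infty$.
\end{itemize}
If $\dim X<\infty$ and $p=\infty$, then (i)--(iii) are equivalent to
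\begin{itemize}
\item[(v)] $\im S_\omega$ is dense in $\ker T_\omega$ for every $\omega\in\partial\Gamma$.
\end{itemize}
\end{thm}
\begin{proof}
\emph{Step 1: a gauge.} Let $g(F)\in[0,1]$ be the infimum of all $\gamma\ge0$ such that for every $y=P_Fy$ there is an $x$ with $\|x\|\le\|y\|$ and $\|P_F(y-Sx)\|\le\gamma\|y\|+\|Ty\|$. Clearly $g$ is increasing.

Apply Lemma \ref{LJQ} to $S$ and $T$, put $F_i:=F\cap U_D(i)$ and let $\gamma>\sup_ig(F_i)$. Given $y=P_Fy$, choose $x_i$ with $\|x_i\|\le\|\varphi_iy\|$ such that $r_i:=P_{F_i}(\varphi_iy-Sx_i)$ satisfies $\|r_i\|\le\gamma\|\varphi_iy\|+\|T\varphi_iy\|$. Put $\hat x:=(x_i)_i$, $\hat r:=(r_i)_i$ and $x:=Q\hat x$. Then $\|x\|\le\|\hat x\|\le\|y\|$ and
\[
P_F(y-Sx)=Q\hat r+P_F(Q\hat S-SQ)\hat x.
\]
Therefore
\[
\|P_F(y-Sx)\|\le\gamma\|Jy\|+\|\hat TJy\|+\delta\|y\|\le(\gamma+2\delta)\|y\|+\|Ty\|.
\]
So $g$ is a gauge, and so is its analogue on $\Gamma_\omega$. This does not use any condition on $TS$.

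Replacing $S,T$ by $S',T'$ changes $g$ by at most $\|S-S'\|+\|T-T'\|$. For simple $S,T$ and finite $G$, the number $g(G)$ depends only on the pattern of $G$. As in Proposition \ref{PLoc}(b) we conclude that $g[\omega]=\gamma(S_\omega,T_\omega)$. Proposition \ref{PMinimax}, applied to the constant sequence $g$, gives
\[
g[\infty]=\max_\omega\gamma(S_\omega,T_\omega).
\]
Since $T_\omega S_\omega=0$, Lemma \ref{LExact} shows that both (ii) and (iii) are equivalent to $g[\infty]<1$.

\emph{Step 2: $g[\infty]<1$ implies (i).} Choose a cofinite $F$ and $\gamma$ with $g(F)<\gamma<1$, and fix $u_0\in\Gamma$. Every element of $\tilde\Xb$ has a representative $(y_n)$ with $y_n=0$ on $U_{2l_n}(u_0)$, where $l_n\to\infty$. For large $n$ take $x_n$ as in the definition of $g(F)$. Let $\eta_n:\Gamma\to[0,1]$ be $1/l_n$-Lipschitz, equal to $0$ on $U_{l_n}(u_0)$ and to $1$ outside $U_{2l_n}(u_0)$. By \eqref{ESchur} and approximation, $\|S\eta_n-\eta_nS\|\to0$. Hence
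\[
\|y_n-S\eta_nx_n\|\le\|\eta_nP_F(y_n-Sx_n)\|+o(1)\le\gamma\|y_n\|+\|Ty_n\|+o(1).
\]
Since $(\eta_nx_n)$ defines an element of $\tilde\Xb$, we get $\gamma(\tilde S,\tilde T)\le\gamma$, and Lemma \ref{LExact} gives (i).

\emph{Step 3: $g[\infty]=1$ excludes (i) and (iv).} As $g$ is a gauge, there are finite sets $G_n$ with $\dist(G_n,G_k)\ge n$ for $k<n$ and $g(G_n)>1-n^{-2}$. So there are unit vectors $y_n=P_{G_n}y_n$ with
\[
\|P_{G_n}(y_n-Sx)\|>1-n^{-2}+\|Ty_n\|\qquad\text{for all }\|x\|\le1.
\]
Taking $x=0$, and then using $y_n-Sx/n=(1-\frac1n)y_n+\frac1n(y_n-Sx)$, we obtain
\begin{equation}\label{EBad}
\|Ty_n\|<n^{-2},\qquad\|P_{G_n}(y_n-Sx)\|>1-\tfrac1n\quad\text{for all }\|x\|\le n.
\end{equation}
Thus $(y_n)$ lies in $\ker\tilde T$ but not in $\im\tilde S$, and (i) fails.

Suppose that (iv) holds, and write $\ker T=\im S+H$ with $\dim H<\infty$. The open mapping theorem gives bounded sequences $(x_n)\subset\Xb$ and $(h_n)\subset H$ with $y_n-Sx_n-h_n\to0$. Choose indices $n<n'$ tending to infinity with $h_n-h_{n'}\to0$. Since $P_{G_n}y_{n'}=0$, we get $P_{G_n}(y_n-S(x_n-x_{n'}))\to0$, contrary to \eqref{EBad}.

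\emph{Step 4: (i) implies (iv).} Let $\dim X<\infty$ and $TS=0$. Every bounded sequence $(z_n)$ with $Tz_n\to0$ has a pointwise convergent subsequence. After passing to it, (i) gives a bounded sequence $(x_n)$ with
\begin{equation}\label{EDiff}
z_{n+1}-z_n-Sx_n\to0.
\end{equation}
If $\im T$ were not closed, we could choose such $z_n$ with $\dist(z_n,\ker T)=1$. Their cosets in $\Xb/\ker T$ have no convergent subsequence, because $T$ is injective on this quotient. So we may assume that the cosets are uniformly separated, which contradicts \eqref{EDiff}.

Suppose that $\im S$ has infinite codimension in $\ker T$. Then, for every finite-dimensional $H\subset\ker T$, the map $\Xb\to\ker T/H$ induced by $S$ is not onto, so its adjoint is not bounded below. Inductively we find unit vectors $\phi_n\in(\ker T)^*$ and $z_n\in\ker T$ with $\phi_n(z_k)=0$ for $k<n$, $\|\phi_n\circ S\|<1/n$ and $|\phi_n(z_n)|>1/2$. These properties pass to subsequences. Applying $\phi_{n+1}$ to \eqref{EDiff} gives a contradiction.

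\emph{Step 5: condition (v).} Let $\dim X<\infty$ and $p=\infty$. Clearly (ii) implies (v). Suppose that $g[\infty]=1$, and let $y$ be the pointwise sum of the $y_n$ from Step 3. Then $\|y\|=1$. If $T'$ is a band operator, then each sufficiently distant row of $T'$ meets at most one $G_n$, and $n$ is large. Letting $T'$ approximate $T$, we deduce from \eqref{EBad} that $(Ty)(u)\to0$ as $u\to\infty$. Put $y_\omega(t):=\lim_{u\to\omega}y(t(u))$. By (L) and approximation, $T_\omega y_\omega=(Ty)_\omega=0$ for every $\omega$.

The functions $f_m(F):=\inf_{\|x\|\le m}\|P_F(y-Sx)\|$ decrease with $m$ and are gauges. Indeed, if $\|x_i\|\le m$ for all $i$ and $x=Q(x_i)_i$, then $\|x\|\le m$, and $\sum_i\psi_i=1$ gives
\[
\|P_F(y-Sx)\|\le\sup_i\|P_{F_i}(y-Sx_i)\|+m\delta.
\]
By \eqref{EBad}, $f_m[\infty]=1$ for all $m$. Proposition \ref{PMinimax} provides one $\omega$ with $f_m[\omega]=1$ for all $m$. By (L) and approximation, $f_m[\omega]\le\|y_\omega-S_\omega x\|$ whenever $\|x\|\le m$. So $y_\omega\in\ker T_\omega$ has distance $1$ from $\im S_\omega$, and (v) fails.
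\end{proof}

For $S=0$, condition (v) is Favard's condition (see \cite{CWL,Se}). To treat a finite complex
\[
0\to l^p(\Gamma,X_0)\to\dots\to l^p(\Gamma,X_n)\to0,
\]
take $X=\bigoplus X_k$ and let $S=T$ be the total differential. The closed range conditions are then automatic, since an operator range of finite codimension in the Banach space $\ker T$ is closed.

Recall that $z\in\Cb^n$ lies in the Taylor spectrum $\spc_T$ of a commuting tuple $(A_1,\dots,A_n)$ if the Koszul complex of $(A_k-z_kI)_k$ is not exact \cite{Ta}. It lies in the essential Taylor spectrum if this complex has infinite-dimensional homology. The limit complexes of a Koszul complex are the Koszul complexes of the limit tuples. So the equivalence of (ii) and (iv) gives a version of \cite[Corollary 12]{LS} in several variables.

\begin{cor}
If $\dim X<\infty$ and $A_1,\dots,A_n$ are commuting band-dominated operators, then
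\[
\spc_{T,\mathrm{ess}}(A_1,\dots,A_n)=\bigcup_{\omega\in\partial\Gamma}\spc_T\big((A_1)_\omega,\dots,(A_n)_\omega\big).
\]
\end{cor}

\section{On the sharpness of Theorems \ref{TEq} and \ref{TCx}}

Richness and band-dominatedness are needed already for Theorem \ref{TLS}, see \cite[Examples 13 and 14]{LS}. Our first example shows that left invertibility in Corollary \ref{COne} cannot be tested by lower norms, even for scalar matrices.

\begin{ex}
Let $1\le p<\infty$, $p\ne2$. For $M:Y\to W$, where $Y$ and $W$ are finite-dimensional $l^p$-spaces, let $\lambda(M)$ be the least norm of a left inverse. The space $l^p$ has an uncomplemented subspace isomorphic to $l^p$ \cite{Ro,BDGJN,Bo}. So some $E\in\Lc(l^p)$ has $\nu(E)\ge2$ and no left inverse. For every $a$, the section $l^p_a\to l^p_{ra}$ of $E$ has lower norm at least $1$ if $r=r(a)\in\Nb$ is large. These sections cannot have uniformly bounded left inverses, since a pointwise weak$^*$ cluster point of these would be a left inverse of $E$. Fix a section $M_0:l^p_a\to l^p_{ra}$ with $\nu(M_0)\ge1$ and $\lambda(M_0)\ge8$.

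For injective $M:Y\to W$, trace duality and the Hahn--Banach theorem give
\[
\lambda(M)=\max_{0\ne\Theta\in\Lc(Y)}\frac{|\tr\Theta|}{\|M\Theta\|_*},
\]
where $\|\cdot\|_*$ is the nuclear norm. Equip sums and tensor products with their $l^p$-norms, and put
\[
M':=\begin{pmatrix}M\otimes I_Y&-\eps I\\0&I_W\otimes M\end{pmatrix},\qquad
\Theta':=\begin{pmatrix}\Theta\otimes\Theta&0\\\eps^{-1}(M\Theta)\otimes\Theta&0\end{pmatrix}.
\]
Here $M'$ maps $(Y\otimes Y)\oplus(W\otimes Y)$ injectively into $(W\otimes Y)\oplus(W\otimes W)$. We have $\tr\Theta'=(\tr\Theta)^2$. The only nonzero block of $M'\Theta'$ is $\eps^{-1}(M\Theta)\otimes(M\Theta)$, whose nuclear norm is at most $\eps^{-1}\|M\Theta\|_*^2$. Hence
\[
\lambda(M')\ge\eps\,\lambda(M)^2.
\]
After a permutation of rows and columns, $M'$ is $\eps$-close to $\diag(M,\dots,M)$.

Let $M_{k+1}$ be obtained from $M_k$ in this way, with $\eps=2^{-k-2}$. By induction, $\lambda(M_k)\ge2^{k+3}$. The matrix $M_k$ has $a_k$ columns and $ra_k$ rows, where $a_k$ properly divides $a_{k+1}$. Its periodic extension $B_k:=\diag(\dots,M_k,M_k,\dots)$ is a band operator $l^p(\Zb)\to l^p(\Zb,l^p_r)$, and $\|B_{k+1}-B_k\|\le2^{-k-2}$. So $B:=\lim B_k$ exists and $\nu(B)\ge1/2$. If $B$ were left invertible, then $B_k$, and by compression $M_k$, would have uniformly bounded left inverses for large $k$. Thus $B$ is not left invertible.

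Let $B^1,\dots,B^r$ be the components of $B$. Write $x\in l^p(\Zb^2)$ as a sequence of rows $x_j\in l^p(\Zb)$ and define
\[
A(\dots,x_{-1},x_0,x_1,\dots):=(\dots,x_{-1},B^1x_0,\dots,B^rx_0,x_1,\dots).
\]
This operator is band-dominated and $\nu(A)\ge1/2$. Testing on finitely supported vectors shows that all its limit operators have lower norm at least $1/2$. But $A$ is not left invertible, and it is its own limit operator along the sequence $(a_k,0)$. By Corollary \ref{COne}, $A$ has no left inverse modulo $\Kc$.
\end{ex}

\begin{ex}
Approximate solvability in Theorem \ref{TEq} cannot be replaced by exact solvability. On $l^p(\Zb)$ let $a(u):=|\sin\sqrt{|u|}|$. The limit operators of $aI$ are the $cI$ with $c\in[0,1]$, and every equation $c^2Z=cI$ is solvable. If $a^2Z-aI$ were in $\Kc$, its diagonal entries would give $c\le\|Z\|c^2$ for all $c\in[0,1]$, which is impossible.

Linearity is needed too. Let $A$ act on $l^2(\Zb)$ as the identity on the negative half-axis and as the forward shift on the rest. Its limit operators $I$ and $V_1$ are unitary, so they have square roots. However, $\dist(A-Z^2,\Kc)<1$ would make $Z^2$ a Fredholm operator of index $-1$, whereas the index of a square is even.
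\end{ex}

One might hope that Corollary \ref{CCorona}(a) holds for arbitrary families, so that every proper one-sided ideal of $\Ar/\Kc$ would remain proper in some direction $\omega$. This is false for every $p$, already for a family of continuum many operators.

\begin{ex}
Let $\Xb=l^p(\Zb)$ with $1\le p<\infty$, and let $I_n:=[2^n,2^{n+1})\cap\Zb$ for $n\ge0$. The left ideal
\[
\mathcal J:=\{A\in\Ar:A\chi_{I_n}=0\text{ for all }n\}
\]
has a proper image in $\Ar/\Kc$. We claim that for each $\omega$ some $A\in\mathcal J$ satisfies $\|A_\omega-I\|\le1/2$.

If $\omega$ contains the negative half-axis, take the projection onto it. Otherwise enumerate $\Zb=\{j_1,j_2,\dots\}$ and choose $m_k\in\Nb$ with $\sum_k2^{-m_k/p}\le1/2$. There is a residue class modulo $2^{m_k}$ that contains $u+j_k$ for $\omega$-almost all $u$. Let $F_k'$ be its intersection with $[2^{m_k},\infty)$, and put $F_k:=F_k'\setminus\bigcup_{l<k}F_l'$ and $F:=\bigcup_kF_k$. Then $(P_F)_\omega=I$.

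Let $E_k$ replace a sequence by its means over the dyadic intervals of length $2^{m_k}$. Each of these intervals contains at most one point of $F_k$, so $\|P_{F_k}E_k\|\le2^{-m_k/p}$. Hence
\[
A:=P_F-\sum_kP_{F_k}E_k
\]
is band-dominated, and $\|A_\omega-I\|\le1/2$. The dyadic interval of length $2^{m_k}$ containing a point of $F_k$ lies within one of the $I_n$. Therefore $P_{F_k}(I-E_k)\chi_{I_n}=0$ for all $k$ and $n$, and $A\in\mathcal J$.

For $p\in\{0,\infty\}$, transposing the operators for $p=1$ gives an example for right ideals.

For $p=2$, a maximal left ideal containing the image of $\mathcal J$ yields an irreducible representation of $\Ar/\Kc$ in which $\mathcal J$ annihilates a nonzero vector. It factors through none of the maps $A\mapsto A_\omega$. These maps thus detect invertibility without being exhaustive in the sense of \cite{NP}. See \cite{BBE} for related work on the primitive ideals of this algebra.
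\end{ex}

Finally, the assumption on $\Gamma$ cannot be weakened. For $p=2$ and the Fredholm criterion this is known from \cite{SW}.

\begin{thm}
Fix $p\in\{0\}\cup[1,\infty]$. If $\Gamma$ does not have Property A, then the assertions of Corollary \ref{CCorona}(a), Theorem \ref{TEq} and Theorem \ref{TCx} all fail, already for finitely many band operators and $\dim X<\infty$.
\end{thm}
\begin{proof}
Call a nonempty finite graph \emph{$(\eps,k)$-expanding} if every set $E$ of at most $k$ vertices has at least $\eps|E|$ outgoing edges. We use the following result of Elek \cite[Propositions 2.1 and 3.1]{El}. Let $\mathcal G$ be an infinite graph of bounded degree, not necessarily connected. Suppose that for every $\eps>0$ there is a $k$ such that $\mathcal G$ has no $(\eps,k)$-expanding subgraph. Then for every $\eps>0$ there is a $k$ such that each finite subgraph admits a random set of vertices which contains any given vertex with probability at most $\eps$, and whose removal leaves components of at most $k$ vertices.

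Let $\mathcal G_w$ be the graph that joins $u,v\in\Gamma$ when $0<d(u,v)\le w$. If Elek's conclusion holds for every $\mathcal G_w$, then $\Gamma$ has Property A. Indeed, in a finite induced subgraph, choose a root in each remaining component and let each removed vertex be its own root. Let $\rho_i(u)$ be the probability that $i$ is the root of $u$. These functions are supported in $U_{kw}(i)$, sum to $1$, and satisfy $\sum_i|\rho_i(u)-\rho_i(v)|\le4\eps$ along edges. Now exhaust $\Gamma$ by finite sets and pass to a pointwise convergent subsequence.

Hence there are $w$ and $\eps>0$ such that $\mathcal G_w$ has $(2\eps,2k)$-expanding subgraphs for all $k$. We can make them avoid a given finite set $K$, at the cost of halving both constants. To see this, take such a subgraph $G$ with $k\ge|K|(1+N_w/\eps)$. It has more than $2k$ vertices. Let $W\subset G\setminus K$ be maximal among the sets, possibly empty, that have at most $2k$ vertices and send at most $\eps|W|$ edges to $G\setminus(K\cup W)$. Then $2\eps|W|\le\eps|W|+N_w|K|$, so $|W|\le k$. Consequently $G\setminus(K\cup W)$ is nonempty and, by maximality, $(\eps,k)$-expanding.

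We thus obtain pairwise disjoint $(\eps,k)$-expanding subgraphs $H_k$, $k\in\Nb$. Split the edges of their union $H$ into finitely many matchings, numbered $1,\dots,n$. Let $\Pi_j$ be the permutation operator on $l^p(\Gamma)$ that exchanges the ends of each edge of the $j$-th matching. Put
\[
A_0:=P_{\Gamma\setminus H},\qquad A_j:=I-\Pi_j\quad(1\le j\le n).
\]
These symmetric simple matrices annihilate every $\chi_{H_k}$. So neither $\sum Z_jA_j-I$ nor $\sum A_jZ_j-I$ can belong to $\Kc$.

By (L), the operators $(A_j)_\omega$ arise in the same way from a graph $H_\omega$ in $\Gamma_\omega$, possibly empty, in which \emph{every} finite set $E$ has at least $\eps|E|$ outgoing edges. Choose $l$ with $(1+\eps/n)^l\ge2$. Then at least $2|E|$ vertices lie within $l$ steps of $E$. Hall's marriage theorem gives injections $s_1,s_2:H_\omega\to H_\omega$ with disjoint ranges that move each vertex by at most $l$ steps. Define
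\[
(Mx)(t):=\tfrac12\big(x(s_1(t))+x(s_2(t))\big)\quad\text{for }t\in H_\omega,\qquad(Mx)(t):=0\quad\text{otherwise}.
\]
Telescoping along paths from $t$ to $s_1(t)$ and $s_2(t)$ shows that $I-M=\sum_jZ_j(A_j)_\omega$ with band operators $Z_j$. For $1\le p<\infty$ we have $\|M\|\le2^{-1/p}$, so the $(A_j)_\omega$ generate the whole algebra as a left ideal. For $p\in\{0,\infty\}$ we have $\|M^\top\|\le1/2$, and transposition gives the same on the right. So Corollary \ref{CCorona}(a) and Theorem \ref{TEq} fail.

For Theorem \ref{TCx} take $X=\Cb^{n+1}$ and
\[
S(x_0,\dots,x_n):=(0,x_1,\dots,x_n),\qquad T(x_0,\dots,x_n):=(A_0x_0,\dots,A_nx_0).
\]
For $1\le p<\infty$ the pair $(S,T)$ satisfies (ii) but not (iv). For $p\in\{0,\infty\}$ the same is true of $(T^\top,S^\top)$.
\end{proof}

\end{document}
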